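# A short proof of Golé's fixed point theorem in cotangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golé proved that a Hamiltonian flow on a cotangent disc bundle of a closed manifold $M$, equal to the geodesic flow on the boundary, has at least $cl(M)$ contractible closed orbits, and at least $sb(M)$ if they are nondegenerate. We give a short finite-dimensional proof from the Thom isomorphism and classical critical point theory. It uses no twist maps, Conley index, continuation argument or Floer homology. It needs no bound on the radius of the disc bundle, and it also gives Golé's theorem on non-contractible orbits.

## 1. Introduction

### The theorem

Let $M$ be a closed Riemannian manifold of positive dimension, with injectivity radius $R$. Fix $C>0$ and put
$$B=\{(q,p)\in T^*M:\ |p|\le C\}.$$
Let $H:[0,1]\times B\to\mathbb R$ be a $C^2$ Hamiltonian such that, for some $\mu>0$,
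$$H_t=\mu|p|+\text{const}\quad\text{to first order along }\partial B.\tag{$*$}$$
Thus the flow on $\partial B$ is the geodesic flow with speed $\mu$. No convexity is assumed.

Let $F:B\to B$ be the time-one map. A fixed point is *contractible* if its trajectory is a contractible loop. It is *nondegenerate* if $1$ is not an eigenvalue of $dF$ there.

Let $cl(M)$ be one plus the largest number of cohomology classes of positive degree with nonzero product, over any commutative ring. Let $sb(M)$ be the sum of the Betti numbers, over any field.

**Theorem 1.** *$F$ has at least $cl(M)$ contractible fixed points. If all its contractible fixed points are nondegenerate, there are at least $sb(M)$ of them.*

This contains the main theorem of Golé [8, Theorem 1], which assumes that $C<R$ and that $H$ is the metric Hamiltonian at $\partial B$. We read that boundary condition as it is used in [8, §§4–5]: the two flows coincide on $\partial B$, which is agreement to first order. Golé writes $|p|^2$ in the statement and $\frac12|p|^2$ in the proof. These are the cases $\mu=2C$ and $\mu=C$ of $(*)$. We do not require agreement on a neighbourhood of $\partial B$.

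### Previous proofs

The case of a flat torus is due to Conley and Zehnder [5]. For general $M$, I know of three approaches.

1. Golé [8] factors $F$ into symplectic twist maps and builds an isolating block for the resulting gradient flow. He deforms $H$ to the metric Hamiltonian and proves that the constant orbits of the latter are normally hyperbolic. He then applies Floer's continuation theorem [7] and the Morse theory of isolated invariant sets.

2. Viterbo [16] and Kragh [10, 11] study finite-dimensional approximations of the action for smooth Hamiltonians that are linear at infinity. They identify the Conley index with a Thom space over a space of loops of bounded length, from which bounds of this kind can be extracted for any nonresonant slope. Kragh's explicit version uses gradient estimates, a specially constructed pseudo-gradient, index pairs, and homotopy invariance of the index.

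3. For Hamiltonians that are quadratic at infinity there are infinite-dimensional methods. These use holomorphic curves and Floer homology (see [4, 1]) or a Morse complex on a Hilbert manifold [2].

### What is new

The contribution is the proof. It uses one function, the discrete action
$$A=\sum_k\Big(\eta_k\big(\exp_{q_k}^{-1}q_{k+1}\big)-h_k(q_k,\eta_k)\Big),$$
and makes three simplifications.

* The functions $h_k$ are chosen so that $dA$ has a short exact formula. Critical points and their nondegeneracy are read off without estimates.
* Compactness follows from one rescaling, for any complete metric on the base. No isolating block or special pseudo-gradient is needed.
* The Thom class gives the lower bound directly for the given $H$. No Hamiltonian is deformed and no model case is computed.

Several ideas are borrowed. Discretizing the action by broken trajectories goes back to Chaperon [3] and Laudenbach–Sikorav [12]. Linear growth at infinity and the domain of $A$ are as in [16, 10]. Linking the zero section with the fibres over a family of loops is an idea of Hofer and Viterbo [9]. No result of these papers, or of [8], is used below.

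## 2. Two classical facts

**Thom isomorphism** [14, §10]. An oriented Euclidean vector bundle $V\to K$ has a Thom class in $H^*(V,V\setminus 0)$, natural under pull-back. For every $r>0$, multiplication by it is an isomorphism from $H^*(K)$ to $H^*(V,\{|\eta|\ge r\})$.

**Proposition A** (Lusternik–Schnirelmann, Morse). *Let $f$ be a function with locally Lipschitz gradient on a complete finite-dimensional Riemannian manifold $E$. Suppose that $f$ has finitely many critical points and that $|\nabla f|$ is bounded away from $0$ outside a compact set. Put $E^b=\{f<b\}$, and let $a$ be smaller than all critical values.*

*(i) If $\beta_1\cdots\beta_\nu\,\theta\neq0$ for some $\theta\in H^*(E,E^a)$ and some $\beta_i\in H^*(E)$ of positive degree, then $f$ has at least $\nu+1$ critical values.*

*(ii) If $f$ is $C^2$ near its critical points and these are nondegenerate, their number is at least $\dim H^*(E,E^a)$, over any field.*

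Part (ii) is the Morse inequality [13, Ch. 8]. We recall how (i) follows from the deformation lemma [15, §II.3].

As $b$ increases from $a$ to $\infty$, the group $H^*(E^b,E^a)$ changes only when $b$ crosses a critical value $c$. Let $U$ be a disjoint union of open balls around the critical points on that level. For small $\varepsilon>0$, the downward gradient flow deforms $E^{c+\varepsilon}$ into $E^{c-\varepsilon}\cup U$. Each $\beta_i$ vanishes on $U$. So if $\omega\in H^*(E,E^a)$ vanishes on $(E^{c-\varepsilon},E^a)$, then $\beta_i\omega$ vanishes on $(E^{c-\varepsilon}\cup U,E^a)$, and hence on $(E^{c+\varepsilon},E^a)$. If there were at most $\nu$ critical values, induction would give $\beta_1\cdots\beta_\nu\theta=0$.

## 3. A generating function for short times

Subtract the constant in $(*)$, and extend $H$ by $\mu|p|$ to $B'=\{|p|\ge C\}$. The Hamiltonian vector field
$$\dot q=\partial_pH,\qquad \dot p=-\partial_qH$$
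is then continuous on $T^*M$, and $C^1$ on each of $B$ and $B'$. Its flow preserves both sets. On $B'$ it is the geodesic flow with speed $\mu$. Every trajectory satisfies $|\dot q|\le L$, where $L=\sup|\partial_pH|<\infty$.

For $\operatorname{dist}(q,Q)<R$ put
$$v(q,Q)=\exp_q^{-1}Q\in T_qM .$$
The map $v(q,\cdot)$ is a chart, so $\partial_2v$ is invertible. The derivatives $\partial_1v$ and $\partial_q$ below are covariant: as $q$ moves, vectors and covectors at $q$ are transported in parallel. We write $\eta\,v$ for the value of a covector $\eta$ on $v$.

Let $\phi$ be the flow from time $s$ to time $s+\tau$, where $\tau L<R$. Write $\phi(q,p)=(Q,P)$, so that $\operatorname{dist}(q,Q)\le\tau L$. Define $\eta\in T_q^*M$ by
$$P=\eta\,\partial_2v(q,Q),\tag{1}$$
and put $\Theta(q,p)=(q,\eta)$. Thus $\eta$ is $P$ written in normal coordinates centred at $q$.

**Lemma 1.** *For all sufficiently small $\tau>0$, uniformly in $s$, the following hold.*

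*(a) $\Theta$ is the identity on $B'$ and restricts to a $C^1$ diffeomorphism of $B$.*

*(b) There is a function $h$ on $T^*M$ such that, whenever $(q,\eta)=\Theta(q,p)$,*
$$\partial_\eta h(q,\eta)=v(q,Q),\qquad \partial_qh(q,\eta)=p+\eta\,\partial_1v(q,Q).\tag{2}$$
*It has locally Lipschitz differential, is $C^2$ off $\partial B$, and equals $\tau\mu|\eta|$ on $B'$.*

For a flat metric, $\eta=P$, and (2) is the familiar pair of equations $Q-q=\partial_Ph$, $P-p=-\partial_qh$.

*Proof.* (a) Identify vectors and covectors by the metric. On $B'$ we have $v=\tau\mu\,p/|p|$ and $P=(d\exp_q)_v\,p$. Gauss's lemma then gives $\eta=p$.

As $\tau\to0$, $\phi|_B$ tends to the identity in $C^1$, uniformly in $s$. Hence so does $\Theta|_B$. For small $\tau$, the map $p\mapsto\eta-p$ is therefore $\frac12$-Lipschitz on every fibre $T_q^*M$. By the contraction principle $\Theta$ is bijective. Since it is the identity on $B'$, it maps $B$ onto $B$. Its differential on $B$ is invertible, which proves (a).

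(b) Let $S(q,p)=\int_s^{s+\tau}(p\,\dot q-H)\,dt$ be the action of the trajectory starting at $(q,p)$. It is continuous and vanishes on $B'$. On each of $B$ and $B'$ it is $C^1$ and satisfies the first variation formula $dS=P\,dQ-p\,dq$. Define
$$h(\Theta(q,p))=\eta\,v(q,Q)-S(q,p).$$
Then $h=\tau\mu|\eta|$ on $B'$. Let $D\eta$ be the covariant differential of $\eta$. On each of $B$ and $B'$, equation (1) gives
$$
\begin{aligned}
d(h\circ\Theta)&=(D\eta)\,v+\eta\,\partial_1v\,dq+\eta\,\partial_2v\,dQ-P\,dQ+p\,dq\\
&=(D\eta)\,v+(p+\eta\,\partial_1v)\,dq .
\end{aligned}
$$
This is (2). By (a), the right sides of (2) are continuous functions of $(q,\eta)$ on $T^*M$, and are $C^1$ on each of $B$ and $B'$. The regularity of $h$ follows. ∎

## 4. The discrete action

We may assume that $F$ has finitely many contractible fixed points in $B$, since otherwise there is nothing to prove. The extended time-one map then has none in $B'$. Indeed, such a point would give a contractible closed geodesic of length $\mu$, whose lift to $\partial B$ would be a whole circle of contractible fixed points.

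Fix an **even** integer $N$ so large that Lemma 1 holds for $\tau=1/N$. For $0\le k<N$, let $\phi_k,\Theta_k,h_k$ be the objects associated with the time interval $[k\tau,(k+1)\tau]$. Indices are taken modulo $N$.

A *polygon* is a point $x=(q_k)\in M^N$ with $\operatorname{dist}(q_k,q_{k+1})<R$ for all $k$. Joining consecutive vertices by shortest geodesics gives a loop. Let $X$ be the set of polygons whose loop is contractible. It is a union of components of the open set of all polygons.

Let $E=T^*X$. Its points are pairs $(x,\eta)$ with $\eta=(\eta_k)$ and $\eta_k\in T^*_{q_k}M$. Define $A:E\to\mathbb R$ by
$$A(x,\eta)=\sum_k\big(\eta_k\,v(q_k,q_{k+1})-h_k(q_k,\eta_k)\big).$$
Its partial derivatives are
$$\partial_{\eta_k}A=v(q_k,q_{k+1})-\partial_\eta h_k,\tag{3}$$
$$\partial_{q_k}A=\eta_{k-1}\,\partial_2v(q_{k-1},q_k)+\eta_k\,\partial_1v(q_k,q_{k+1})-\partial_qh_k.\tag{4}$$

**Lemma 2.** *The critical points of $A$ correspond bijectively to the contractible fixed points of $F$. The function $A$ is $C^2$ near them. A nondegenerate fixed point corresponds to a nondegenerate critical point.*

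*Proof.* Put $z_k=(q_k,p_k)=\Theta_k^{-1}(q_k,\eta_k)$ and $(Q_k,P_k)=\phi_k(z_k)$. By (2), formulas (3) and (4) become
$$\partial_{\eta_k}A=v(q_k,q_{k+1})-v(q_k,Q_k),$$
$$\partial_{q_k}A=\eta_{k-1}\,\partial_2v(q_{k-1},q_k)-p_k+\eta_k\big[\partial_1v(q_k,q_{k+1})-\partial_1v(q_k,Q_k)\big].$$
The first expression vanishes exactly when $q_{k+1}=Q_k$. If this holds for all $k$, the second equals $P_{k-1}-p_k$, by (1). So $dA=0$ exactly when $z_{k+1}=\phi_k(z_k)$ for all $k$. This says that $z_0$ is a fixed point and that the $z_k$ are the successive points of its trajectory.

The $k$-th arc of such a trajectory projects to a path of length at most $\tau L<R$. This path lies in the ball of radius $R$ about $q_k$, so it is homotopic, with fixed ends, to the $k$-th side of the polygon. Hence the polygon lies in $X$ exactly when $z_0$ is contractible. In that case all $z_k$ lie in the interior of $B$, so $A$ is $C^2$ near the critical point.

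A vector in the kernel of the Hessian is a variation $(\delta z_k)$ along which both expressions vanish to first order. In local coordinates, the first gives $\delta q_{k+1}=\delta Q_k$, because $\partial_2v$ is invertible. The second then gives $\delta p_k=\delta P_{k-1}$. So $\delta z_{k+1}=d\phi_k\,\delta z_k$ for all $k$, and $dF\,\delta z_0=\delta z_0$. If $z_0$ is nondegenerate, all $\delta z_k$ vanish. ∎

Give $X$ any complete Riemannian metric. The Levi-Civita connection of $M$ splits $TE$ into horizontal and vertical parts. Declare them orthogonal, with the chosen metric on the first and $|\eta|^2=\sum|\eta_k|^2$ on the second. The projection $E\to X$ and the function $|\eta|$ are $1$-Lipschitz, so $E$ is complete.

**Lemma 3.** *$|\nabla A|$ is bounded away from $0$ outside a compact subset of $E$.*

*Proof.* Otherwise there is a sequence $(x^j,\eta^j)$, with no convergent subsequence, along which $|\nabla A|\to0$.

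By (2), $|\partial_\eta h_k|\le\tau L$. So by (3) the sides of $x^j$ have length at most $\tau L+o(1)$. Since $\tau L<R$, we may assume that $x^j\to x=(q_k)\in X$. Then $r_j=|\eta^j|\to\infty$, and we may assume that $\eta^j/r_j\to\xi$ with $|\xi|=1$.

The term $\partial_qh_k$ in (4) is bounded, because it vanishes on $B'$. Dividing (4) by $r_j$ and passing to the limit gives
$$\xi_{k-1}\,\partial_2v(q_{k-1},q_k)+\xi_k\,\partial_1v(q_k,q_{k+1})=0\quad\text{for all }k.\tag{5}$$
Since $\partial_2v$ is invertible, $\xi_k=0$ would imply $\xi_{k-1}=0$, and so $\xi=0$. Hence every $\xi_k$ is nonzero, and $(q_k^j,\eta_k^j)\in B'$ for large $j$. Passing to the limit in (3) now gives
$$v(q_k,q_{k+1})=\tau\mu\,\xi_k/|\xi_k|\quad\text{for all }k.\tag{6}$$
Equations (5) and (6) say that $(x,r\xi)$ is a critical point of $A$ for every large $r$. But $A$ has finitely many critical points, by Lemma 2. ∎

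## 5. Proof of Theorem 1

Let $e:X\to M$ be the map $e(x)=q_0$. Parallel transport along the sides identifies the bundle $E\to X$ with the sum of $N$ copies of $e^*T^*M$. Since $N$ is even, this bundle is orientable.

On the zero section, $A=-\sum h_k(q_k,0)$ is bounded. Choose $a$ below all these values and below all critical values of $A$. Then $E^a=\{A<a\}$ misses the zero section, so the Thom class restricts to a class
$$\theta\in H^*(E,E^a).$$
We identify $H^*(E)$ with $H^*(X)$.

**Lemma 4.** *Let $K$ be a compact manifold. Let $\iota:K\to X$ be a continuous family of polygons all of whose sides are shorter than $\tau\mu$. If $\beta\in H^*(X)$ and $\iota^*\beta\ne0$, then $\beta\theta\neq0$.*

*Proof.* Each $h_k-\tau\mu|\eta_k|$ is bounded. So over $\iota(K)$ we have, for some $\varepsilon>0$,
$$A\le\sum_k\big(|v(q_k,q_{k+1})|-\tau\mu\big)|\eta_k|+\text{const}\le-\varepsilon|\eta|+\text{const}.$$
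For large $r$ we therefore have a map of pairs
$$(\iota^*E,\{|\eta|\ge r\})\longrightarrow(E,E^a).$$
It pulls $\beta\theta$ back to the product of $\iota^*\beta$ with the Thom class of $\iota^*E$. This is nonzero by the Thom isomorphism. ∎

Take $K=M$, and let $\iota(q)=(q,\dots,q)$ be the constant polygon. Then $e\circ\iota$ is the identity, so by Lemma 4 the map
$$H^*(M)\to H^*(E,E^a),\qquad \alpha\mapsto (e^*\alpha)\,\theta,$$
is injective. Proposition A applies to $A$, by Lemmas 1–3.

Choose classes $\alpha_1,\dots,\alpha_\nu\in H^*(M)$ of positive degree with nonzero product, where $\nu=cl(M)-1$. Then $e^*\alpha_1\cdots e^*\alpha_\nu\,\theta\ne0$. By part (i), $A$ has at least $cl(M)$ critical points.

If the contractible fixed points are nondegenerate, so are the critical points. By part (ii), their number is at least $\dim H^*(E,E^a)\ge sb(M)$.

By Lemma 2, these are the required bounds on the number of contractible fixed points of $F$. ∎

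## 6. Non-contractible orbits

The same argument proves Golé's second theorem [8, §7].

**Theorem 2.** *Assume $(*)$, and suppose that $M$ has negative sectional curvature. Let $m$ be a nontrivial free homotopy class, let $\ell$ be the length of its closed geodesic, and let $T$ be a positive integer with $\ell<T\mu$. Then $F$ has at least two distinct orbits of period $T$ whose trajectories lie in the class $m$.*

*Proof.* We may assume that there are finitely many such orbits. Repeat §§4–5 with indices modulo $NT$, with $\phi_{k+N}=\phi_k$ and $h_{k+N}=h_k$, and with $X$ the set of $NT$-gons in the class $m$. Lemmas 2–4 hold with the same proofs, with $F^T$ in place of $F$ and "in the class $m$" in place of "contractible".

The shift $k\mapsto k+N$ preserves $A$ and acts on the critical points as $F$. So distinct critical values give distinct orbits, and it suffices to find two critical values.

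Let $\gamma:\mathbb R/\mathbb Z\to M$ be the closed geodesic in $m$. Define a loop $\iota:\mathbb R/\mathbb Z\to X$ by
$$\iota(s)=\Big(\gamma\big(s+\tfrac{k}{NT}\big)\Big)_k .$$
The sides of these polygons have length $\ell/(NT)<\tau\mu$.

A loop of polygons sweeps out a torus in $M$. Hence $e_*$ maps $\pi_1(X,\iota(0))$ into the centralizer of $[\gamma]$ in $\pi_1(M,\gamma(0))$. In negative curvature this centralizer is infinite cyclic, because it acts freely and discretely on the unique axis of $[\gamma]$ in the universal cover [6, Ch. 12].

Since $e\circ\iota=\gamma$, we obtain a homomorphism $\pi_1(X,\iota(0))\to\mathbb Z$ that is nonzero on $[\iota]$. It gives a class $\beta\in H^1(X;\mathbb Z)$ with $\iota^*\beta\ne0$. By Lemma 4, $\beta\theta\ne0$. By Proposition A(i), $A$ has at least two critical values. ∎

If $m$ is not a proper power, for instance if it is the class of a shortest closed geodesic, these orbits have least period $T$. Letting $T$ vary shows that $F$ has infinitely many periodic orbits.
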